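\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Tight Bounds on Online Proportionality\\ for Sequential Decision Making}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how proportional a sequence of collective decisions can be when neither the future approval ballots nor the number of rounds is known. Weak EJR asks that a group which always agrees, and whose size entitles it to $\ell$ decisions, contain a voter who approves $\ell$ decisions. Chandak, Goel, and Peters achieved this for a known time horizon and asked whether an online rule can do so. We show that none can, and that the best online guarantee is $\ell-\Theta(\log \ell)$. It is attained in polynomial time, and it improves on the previous guarantee of $(\ell-1)/2$. For groups that agree in only some rounds, we show that $(1-\eps)\ell-1/\eps$ can be guaranteed online for each fixed $\eps>0$, while $\ell-o(\ell)$ cannot. Our proofs also show that the best proportionality degree of a committee monotone multi-winner rule is $\ell-\Theta(\log\ell)$.
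\end{abstract}

\section{Introduction}

We consider an electorate that meets repeatedly and selects one alternative at each meeting, using approval ballots. A group that makes up a tenth of the electorate and always has a common proposal may expect to get its way a tenth of the time. If the process has no fixed end, as with a standing committee, this expectation has to be met after every meeting, without knowledge of later ones.

Chandak, Goel, and Peters~\cite{CGP} proved three guarantees for this problem. An offline rule, Proportional Approval Voting (PAV), satisfies Extended Justified Representation (EJR). The Method of Equal Shares, which needs to know the number of rounds, satisfies Weak EJR, the restriction of EJR to groups that always agree. Their fully online rule, Sequential Phragm\'en, satisfies Proportional Justified Representation (PJR). This last axiom counts the decisions approved by \emph{someone} in a group, so it allows every single member to fall far short of the group's entitlement. They left open whether Weak EJR is achievable online. We answer this question and determine, up to a constant factor, how much of its entitlement a group must give up.

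\paragraph{Our Results}

\begin{table}[t]
\centering\small
\begin{tabular}{lccc}
\toprule
Setting & Known before & Achievable & Impossible\\
\midrule
Online, agreement in all rounds & $(\ell-1)/2$ & $\ell-O(\log\ell)$ & $\ell-o(\log\ell)$\\
Online, agreement in some rounds & PJR & $(1-\eps)\ell-1/\eps$ & $\ell-o(\ell)$\\
Multi-winner, committee monotone & $(\ell-1)/2$ & $\ell-O(\log\ell)$ & $\ell-o(\log\ell)$\\
\bottomrule
\end{tabular}
\caption{Guarantees on the average utility of a group entitled to $\ell$ decisions. The first two impossibilities hold even for the group's best-off member. No constant depends on the number of voters, alternatives, or rounds.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} gives an overview. Our main positive result is a polynomial-time online rule under which every group that always agrees and is entitled to $\ell$ decisions has average utility $\ell-O(\log\ell)$ (Theorem~\ref{thm:main}). The rule is a version of Sequential PAV with weights of the form $1/(u+\Theta(\log u))$. Its multi-winner version is committee monotone and has the same guarantee (Theorem~\ref{thm:committee}). A second online rule protects groups that agree in an arbitrary subset of the rounds (Theorem~\ref{thm:nash}).

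Section~\ref{sec:impossible} contains the corresponding impossibilities. A short construction shows that every online rule fails Weak EJR (Theorem~\ref{thm:small}), and a longer one shows that a loss of $\Omega(\log\ell)$ is unavoidable (Theorem~\ref{thm:lower}). The logarithmic bounds are asymptotic statements, and we have not optimized their constants. The second rule has small constants, and improves on $(\ell-1)/2$ from $\ell=10$ onwards.

\section{Related Work}

\paragraph{Perpetual Voting}
The model is due to Lackner~\cite{Lackner}, and its PJR axioms to Bulteau et al.~\cite{Bulteau}. The best earlier online guarantee on average utility that we know of, among those depending only on $\ell$, is the bound $(\ell-1)/2$ of Lackner and Maly~\cite{LM} for Phragm\'en's rule. Elkind et al.~\cite{EOPT} ruled out exact EJR for semi-online rules. Their result does not extend to Weak EJR, which is achievable semi-online. Borodin and Lueger~\cite{BL} study additive approximations of PJR. Hazon et al.~\cite{HST} prove online impossibilities for ranked ballots, where the axioms must hold for several approval cutoffs at once. Offline, EJR has been strengthened by Phillips et al.~\cite{PETW} and by Teh~\cite{Teh}.

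\paragraph{Multi-winner Approval Voting}
EJR was introduced by Aziz et al.~\cite{EJR}. PAV has proportionality degree $\ell-1$~\cite{AEH}, but it is not committee monotone. Committee monotone rules correspond to proportional rankings~\cite{Rankings}, and it is a well-known open question whether one of them satisfies EJR~\cite{LS}. Skowron~\cite{Skowron} proved degree $(\ell-1)/2$ for Sequential Phragm\'en. For Sequential PAV he computed bounds of roughly $0.7\ell$ for committee sizes up to $200$ by linear programming. Our analysis starts from the same kind of greedy inequalities, and combines them explicitly for all sizes. The passage from marginal scores to average utility follows~\cite{AEH}.

\paragraph{Optimization and Portioning}
In the proof of Lemma~\ref{lem:greedy}, we compare each round with averages over later rounds. This idea is borrowed from Shamir and Zhang's analysis of the last iterate of stochastic gradient descent~\cite{SZ}. Our second rule uses the average fair share property of the Nash lottery~\cite{ABM}, and rounds the lottery by the method of conditional expectations.

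\section{Problem Formulation}

\subsection{Model}

We use the model of~\cite{CGP}. There are $n$ voters, forming a set $N$, and $T$ rounds. Round $j$ has a finite non-empty set $C_j$ of alternatives, of which voter $i$ approves the subset $A^i_j$. The voters approving an alternative are its \emph{supporters}. A rule selects one \emph{decision} from each $C_j$, and the \emph{utility} $U^i$ counts the decisions that $i$ approves.

Rules are deterministic. A rule is \emph{online} if its $j$th decision is a function of the first $j$ rounds alone, and \emph{semi-online} if it may also use $T$. Any guarantee of an online rule therefore holds after every round. Also, a counterexample for a given online rule may be built round by round, in response to its decisions.

\subsection{Axioms}

A group $S\subseteq N$ \emph{agrees} in a round if some alternative of that round is approved by all its members. For a positive integer $\ell$, we say that $S$ is \emph{entitled to $\ell$} if it agrees in $k\ge1$ rounds and $|S|\ge \ell n/k$. Throughout, $g$ denotes a non-negative, non-decreasing function.

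\begin{definition}[EJR and Weak EJR up to $g$]
A rule satisfies \emph{EJR up to $g$} if, on every instance and for every $\ell$, each group entitled to $\ell$ has a member with $U^i\ge \ell-g(\ell)$. It satisfies \emph{Weak EJR up to $g$} if this holds for the groups that agree in all $T$ rounds.
\end{definition}

For $g=0$ these are the axioms EJR and Weak EJR of~\cite{CGP}.

In multi-winner voting, each voter approves a subset of a single set of candidates. A rule selects $k$ candidates, and utility is the number of approved winners. The rule is \emph{committee monotone} if its committee of size $k$ is always contained in its committee of size $k+1$. A group is \emph{$\ell$-cohesive} if it has at least $\ell n/k$ members and at least $\ell$ commonly approved candidates.

\begin{definition}[Proportionality Degree]
A multi-winner rule has \emph{proportionality degree} $\ell-g(\ell)$ if, on every instance and for all $k$ and $\ell$, each $\ell$-cohesive group has average utility at least $\ell-g(\ell)$.
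\end{definition}

\subsection{Methods}

\subsubsection{Shifted Sequential PAV}

Fix $K=10^9$ and define the divisors
\[
\delta_m=K+m+\sum_{r=1}^m\frac{K}{K+r}\qquad(m=0,1,2,\dots).
\]
The \emph{multi-winner version} of our rule is the sequential Thiele method with these divisors. A voter who approves $m$ of the winners so far has weight $1/\delta_m$, and the next winner is an unelected candidate whose supporters have the largest total weight.

In that setting, a candidate chosen late was also available early, so its score at the earlier step was at most the winning score. When alternatives change between rounds this can fail, and the \emph{online version} imposes it as a constraint. Each voter $i$ enters round $j$ with a \emph{credit} $x^i_j$, where $x^i_1=0$, and has weight $w^i_j=1/\delta_{\lfloor x^i_j\rfloor}$. The rule finds an alternative $c\in C_j$ and a vector $a\in[0,1]^N$, vanishing outside the supporters of $c$, that
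\begin{equation}\label{eq:lp}
\text{maximize }\ \ip{w_j}{a}\quad\text{subject to}\quad \ip{w_r}{a}\le G_r\ \text{ for all } r<j.
\end{equation}
Here $G_r$ is the optimal value from round $r$. The program is feasible because $a=0$ is allowed. The rule selects $c$, records the optimal vector as $a_j$, and sets $x_{j+1}=x_j+a_j$. A voter's credit never exceeds her utility.

\subsubsection{Buffered Nash}

This online rule has a parameter $\rho>0$. Each voter holds a \emph{buffer} $\beta^i$, initially $\rho$. In round $j$, the rule performs the following steps.
\begin{enumerate}
\item Set $b^i=1+1/\beta^i$. Find a lottery $\pi$ on $C_j$ maximizing $\sum_i b^i\ln \pi(A^i_j)$, where the sum is over the voters with $A^i_j\ne\emptyset$.
\item Set $\tau^i=\pi(A^i_j)/b^i$ for all $i\in N$. For $c\in C_j$, let $\beta^i(c)=\beta^i-\tau^i+\one[c\in A^i_j]$.
\item Select an alternative $c$ minimizing $\sum_{i\in N}1/\beta^i(c)$, and replace each $\beta^i$ by $\beta^i(c)$.
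\end{enumerate}
Buffers stay positive, since $\tau^i\le\beta^i/(\beta^i+1)<\beta^i$.

\section{Approximating the Axioms}

In this section we prove the three guarantees of Table~\ref{tab:results}.

\subsection{Online Weak EJR: Shifted Sequential PAV}

\begin{theorem}\label{thm:main}
The online version of Shifted Sequential PAV runs in polynomial time. Every group that agrees in all rounds and is entitled to $\ell$ obtains average utility at least
\[
\ell-K-K\ln(1+\ell/K).
\]
In particular, the rule satisfies Weak EJR up to $O(\log\ell)$.
\end{theorem}

The proof rests on the following bound for greedy sequences.

\begin{lemma}\label{lem:greedy}
Let $a_1,\dots,a_T\in[0,1]^N$. Put $x_j=\sum_{r<j}a_r$, $w^i_j=1/\delta_{\lfloor x^i_j\rfloor}$, and $G_j=\ip{w_j}{a_j}$. If $\ip{w_j}{a_r}\le G_j$ whenever $j\le r$, then $G_T\le n/T$.
\end{lemma}

We will use the increasing concave function $\Lambda(u)=1+u+\ln(1+u)$, which has $1\le\Lambda'\le2$ on $[0,\infty)$. Comparing the sum in $\delta_m$ with an integral gives
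\begin{equation}\label{eq:delta}
K\Lambda(m/K)-1\le\delta_m\le K\Lambda(m/K).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be such a group and let $\bar U$ be its average utility. By induction on $j$, the indicator vector $\one_S$ is feasible in~\eqref{eq:lp} in round $j$, and hence $\ip{w_j}{\one_S}\le G_j$. So Lemma~\ref{lem:greedy} applies to the sequence $a_1,\dots,a_T,\one_S$ of length $T+1$. Since $1/\Lambda$ is convex and credits are at most utilities, \eqref{eq:delta} gives
\[
\frac{|S|}{K\Lambda(\bar U/K)}\le\sum_{i\in S}\frac1{K\Lambda(U^i/K)}\le\ip{w_{T+1}}{\one_S}\le\frac n{T+1}.
\]
Thus $\bar U+K+K\ln(1+\bar U/K)>\ell$. If $\bar U<\ell$, the claimed bound follows, and otherwise it is trivial.

For the running time, round $j$ solves $|C_j|$ linear programs, and we take $a_j$ to be a vertex solution. The numbers $1/\delta_0,\dots,1/\delta_T$ have a common denominator $Q_0$ of polynomial bit length. Suppose that $Q$ is a common denominator of the earlier $G_r$ and $a_r$. By Cramer's rule, $QQ_0Q'$ is one for $G_j$ and $a_j$ as well, where $Q'\le n!\,Q_0^n$ is the absolute value of an integer determinant. Each round therefore adds only polynomially many bits.
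\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
We take a non-negative combination of the assumed inequalities that bounds $TG_T-n$ by a sum with one term per voter. We then show that every term is negative.

\emph{Step 1: Windows.}
For real $t\in[0,T)$ and $j=\lfloor t\rfloor+1$, let
\[
a^i(t)=a^i_j/K,\qquad w^i(t)=Kw^i_j,\qquad G(t)=\sum_i a^i(t)w^i(t)=G_j.
\]
Let $u^i(t)=\int_0^ta^i$ for $t\in[0,T]$, and define $\hat u^i(t)\ge0$ by $w^i(t)=1/\Lambda(\hat u^i(t))$. The function $\hat u^i$ is non-decreasing. With $m=\lfloor x^i_j\rfloor$, we have $Ku^i(t)\in[m,m+2]$, and $K\hat u^i(t)\in[m-1,m]$ by~\eqref{eq:delta}. Hence
\begin{equation}\label{eq:lag}
u^i(t)-\eps\le\hat u^i(t)\le u^i(t),\qquad\text{where }\eps=3/K.
\end{equation}

For a \emph{window} $[t,t']$ with $0<t<t'\le T$, put
\[
y=\frac{t'-t}{t},\qquad z^i=w^i(t)\bigl(u^i(t')-u^i(t)\bigr),\qquad
e^i(t,t')=\int_t^{t'}\!a^iw^i-\ln(1+y)-\frac{z^i-y}{1+y}.
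\]
The hypothesis implies $\sum_iz^i\le(t'-t)G(t)=ytG(t)$. Therefore
\[
\int_t^{t'}\Bigl(G(r)-\frac nr\Bigr)\dd r\le\frac y{1+y}\bigl(tG(t)-n\bigr)+\sum_ie^i(t,t').
\]
Substitute $t=t(v)=T/(1+v)$ and $t'=t(v')$, and write $E(v)=\frac tT(tG(t)-n)$. Since $y/(1+y)=(v-v')t/T$, the inequality becomes
\begin{equation}\label{eq:window}
\int_{v'}^vE-(v-v')E(v)\le\sum_ie^i\bigl(t(v),t(v')\bigr)\qquad(0\le v'<v).
\end{equation}

\emph{Step 2: Combining the windows.}
We use the \emph{full} windows, with $v'=0$, and the \emph{half} windows, with $v'=v/2$. Define
\[
F^i(v)=\frac1v\,e^i\bigl(t(v),T\bigr),\qquad H^i(v)=\frac2v\,e^i\bigl(t(v),t(v/2)\bigr),\qquad B(v)=\frac1v\int_0^vE,
\]
and let $b(v)=B(v)-E(v)$. The function $B$ is continuous, and $b(v)=-vB'(v)$ except at finitely many points. So~\eqref{eq:window} yields
\begin{equation}\label{eq:two}
b(v)\le\sum_iF^i(v),\qquad b(v)-\int_{v/2}^vb(s)\frac{\dd s}s\le\sum_iH^i(v).
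\end{equation}
Let $\phi(v)=\min(1,\sqrt v)$ and $\kappa=1/(1-\ln2)$. Our multipliers are
\[
\mu_F(v)=\kappa\Bigl(\phi(v)-\int_v^{2v}\phi(s)\frac{\dd s}s\Bigr),\qquad\mu_H(v)=\kappa\bigl(1-\phi(v)\bigr).
\]
They satisfy $\mu_F(v)+\mu_H(v)-\int_v^{2v}\mu_H(s)\frac{\dd s}{s}=1$. For $s\ge v$ we have $\phi(v)\le\phi(s)\le\phi(v)\sqrt{s/v}$. As $\kappa(3-2\sqrt2)>\frac12$, it follows that
\[
\phi/2\le\mu_F\le\phi,\qquad0\le\mu_H\le4.
\]
For $v\ge1$ we have $\mu_F=1$ and $\mu_H=0$.

Multiply the inequalities~\eqref{eq:two} by $\mu_F$ and $\mu_H$, add them, and integrate against $\mathrm dv/v$. All integrals converge absolutely. Indeed, $b$, $F^i$, and $H^i$ are $O(v)$ as $v\to0$, because $a^i$ and $w^i$ are constant on $[T-1,T)$, and they are $O((\ln v)/v)$ as $v\to\infty$. By Fubini's theorem, the left-hand side is
\[
\int_0^\infty b(v)\frac{\dd v}v=B(0+)-B(\infty)=TG_T-n.
\]
It therefore suffices to prove, for every voter $i$, that
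\begin{equation}\label{eq:goal}
\int_0^\infty P^i(v)\frac{\dd v}v\le0,\qquad\text{where }P^i=\mu_FF^i+\mu_HH^i.
\end{equation}
From now on we fix a voter and omit the index $i$.

\emph{Step 3: Estimates for one window.}
Fix $[t,t']$. Write $e=e(t,t')$, $I=\int_t^{t'}aw$, $d=1/w(t)\ge1$, and $\Delta=u(t')-u(t)=zd$. Since $w$ is non-increasing, $I\le z$. Together with $\ln(1+y)\ge y/(1+y)$, this gives
\begin{equation}\label{eq:crude}
e\le zy.
\end{equation}

For a finer bound, let $\omega(s)=1/\Lambda(\hat u(t)+s)$. By~\eqref{eq:lag} and monotonicity, $\hat u(r)\ge\hat u(t)+(u(r)-u(t)-\eps)^+$ for $r\ge t$. As $\omega$ is decreasing,
\[
I\le\int_0^\Delta\omega\bigl((s-\eps)^+\bigr)\dd s\le\int_0^\Delta\omega(s)\dd s+\eps\bigl(\omega(0)-\omega(\Delta)\bigr).
\]
The definition of $\Lambda$ gives $d+s+\ln(1+s/d)\le1/\omega(s)\le d+2s$. Hence
\[
\omega(0)-\omega(\Delta)\le\frac{\min(2z,1)}d,\qquad\omega(s)\le\frac1{d+s}-\frac{\ln(1+s/d)}{2(d+s)^2}.
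\]
The last fraction has integral $(1-\ln2)/(4d)>1/(14d)$ over $[0,d]$. This gain is the purpose of the logarithmic term in the divisors. Put $\xi=(1+z)/(1+y)$ and $\psi(\xi)=\xi-1-\ln\xi\ge0$. Then $e=I-\ln(1+z)-\psi(\xi)$, and so
\begin{equation}\label{eq:fine}
e\le\frac{\eps\min(2z,1)}d-\psi(\xi)-\frac{\one[z\ge1]}{14d}.
\end{equation}

If $z\ge2y$, then $1-1/\xi=(z-y)/(1+z)\ge\min(z,1)/4$, and
\[
\psi(\xi)=\int_1^\xi\Bigl(1-\frac1s\Bigr)\dd s\ge\frac12\Bigl(1-\frac1\xi\Bigr)^2\ge\frac{\min(z,1)^2}{32}.
\]
Since $128\eps\le1$, we conclude from~\eqref{eq:fine} that
\begin{equation}\label{eq:burst}
e\le-\frac{\min(z,1)^2}{64}\qquad\text{if }z\ge\max(2y,\,128\eps/d).
\end{equation}
Every window has $e\le128\eps y/d$: use~\eqref{eq:fine} if $z<2y$, use~\eqref{eq:crude} if $z<128\eps/d$, and use~\eqref{eq:burst} otherwise. The full window has $y=v$ and the half window has $y\le v/2$. Thus
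\begin{equation}\label{eq:FH}
F(v)\le128\eps/d,\qquad H(v)\le128\eps/d.
\end{equation}

\emph{Step 4: Integration.}
Let $M=\Lambda(u(T))\ge1$ and $R(v)=u(T)-u(t(v))$. Below, $d=1/w(t(v))$, $z=R(v)/d$, and $\xi=(1+z)/(1+v)$ refer to the full window at $v$. From $d+R(v)\le M\le d+2(R(v)+\eps)$ we get
\begin{equation}\label{eq:M}
1+z\le M/d\le2(1+z).
\end{equation}
We split the integral~\eqref{eq:goal} at $v_0=(\eps/(4M))^2$ and at $3$.

\emph{The range $v\ge3$.} Here $P=F$. If $\xi\le\frac12$, then~\eqref{eq:fine} gives $e\le\eps-\psi(\frac12)\le-\frac16$. Otherwise $1+z>(1+v)/2\ge2$, and~\eqref{eq:fine} and~\eqref{eq:M} give $e\le-1/(16d)\le-v/(32M)$. In both cases $P(v)\le-1/(32(v+M))$. So this range contributes at most
\[
-\frac{\ln(1+M/3)}{32M}\le-\frac{1+\ln M}{128M}.
\]

\emph{The range $v_0\le v\le3$.} If $z<6$, then $1/d\le14/M$, and~\eqref{eq:FH} gives $P\le5\cdot128\cdot14\,\eps/M\le9000\,\eps/M$. If $z\ge6$, then~\eqref{eq:burst} gives $F\le-1/(64v)$. Since $\mu_F\ge v/6$, we then have $P\le-\frac1{384}+512\eps\le0$. So this range contributes at most
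\[
\frac{9000\,\eps}M\ln\frac{48M^2}{\eps^2}.
\]

\emph{The range $v\le v_0$.} If $R(v)\ge128\eps$, then $z\ge128\eps/d\ge2v$. By~\eqref{eq:burst}, \eqref{eq:FH}, and $\sqrt v\le\eps/(4d)$,
\[
P(v)\le-\frac{\sqrt v}2\cdot\frac{256\eps^2}{d^2v}+\frac{512\eps}d\le0.
\]
The function $R$ is continuous and non-decreasing, and $R(v)=O(v)$. So the remaining values of $v$ form an interval with endpoints $0$ and $v_1\le v_0$, where $R(v_1)\le128\eps$. On this interval $z\le1$, and hence $1/d\le4/M$. Applying~\eqref{eq:crude} to the half window gives $H(v)\le(R(v)-R(v/2))/d$. So this range contributes at most
\[
\frac1M\int_0^{v_1}\Bigl(512\eps\sqrt v+16\bigl(R(v)-R(v/2)\bigr)\Bigr)\frac{\dd v}v
\le\frac1M\Bigl(1024\eps+16\int_{v_1/2}^{v_1}R(v)\frac{\dd v}v\Bigr)\le\frac{3072\eps}M.
\]

For $\eps=3\cdot10^{-9}$ we have $\ln(48/\eps^2)<44$. Adding the three ranges,
\[
M\int_0^\infty P(v)\frac{\dd v}v\le-\frac{1+\ln M}{128}+9000\eps\,(44+2\ln M)+3072\eps<0.
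\]
This proves~\eqref{eq:goal}.
\end{proof}

\subsection{Committee Monotone: Shifted Sequential PAV}

The same lemma applies directly to committee elections.

\begin{theorem}\label{thm:committee}
The multi-winner version of Shifted Sequential PAV, with a fixed tie-breaking order, is committee monotone and has proportionality degree $\ell-K-K\ln(1+\ell/K)$.
\end{theorem}

\begin{proof}
The order in which candidates are chosen does not depend on $k$, so the rule is committee monotone. Let $S$ be $\ell$-cohesive. If all its commonly approved candidates win, each member has utility at least $\ell$. Otherwise, one of them was available at each of the $k$ steps. Let $a_j$ be the indicator vector of the supporters of the $j$th winner. By the greedy choice, the sequence $a_1,\dots,a_k,\one_S$ satisfies the hypothesis of Lemma~\ref{lem:greedy}. We conclude as in the proof of Theorem~\ref{thm:main}.
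\end{proof}

\subsection{Online EJR: Buffered Nash}

The proof of Theorem~\ref{thm:main} needs $\one_S$ to be feasible in every round. For groups that sometimes disagree, we use a potential function instead.

\begin{theorem}\label{thm:nash}
Under Buffered Nash with parameter $\rho$, every group entitled to $\ell$ has average utility greater than $\frac\rho{\rho+1}\ell-\rho$. In particular, for any $\eps>0$, the rule with $\rho=1/\eps$ satisfies EJR up to $\eps\ell+1/\eps$.
\end{theorem}

\begin{proof}
We first show that $\sum_i1/\beta^i$ never increases. Fix a round and a voter, omit the index $i$, and write $p=\pi(A_j)$ and $\beta'=\beta-\tau$. Then $\beta p=\tau(\beta+1)\ge\tau(\beta'+1)$, which rearranges to $\beta(\beta'+1-p)\le\beta'(\beta'+1)$. Hence, for $c$ drawn from $\pi$,
\[
\E\,\frac1{\beta(c)}=\frac p{\beta'+1}+\frac{1-p}{\beta'}=\frac{\beta'+1-p}{\beta'(\beta'+1)}\le\frac1\beta.
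\]
Summing over the voters, and using that the rule selects a minimizer, proves the claim. It follows that $\sum_ib^i\le n(1+1/\rho)$ in every round.

Suppose that $S$ agrees on $c$ in round $j$. The derivative of the objective at $\pi$ in the direction of the point mass on $c$ is non-positive. Thus
\[
\sum_{i\in S}\frac1{\tau^i}=\sum_{i\in S}\frac{b^i}{\pi(A^i_j)}\le\sum_{i\in N}b^i\le n\,\frac{\rho+1}\rho.
\]
By the inequality of arithmetic and harmonic means, the average of $\tau^i$ over $S$ is at least $\frac\rho{\rho+1}|S|/n$ in this round. In all other rounds it is non-negative. Voter $i$'s final buffer is positive, and it equals $\rho+U^i$ minus the sum of her values $\tau^i$ over all rounds. Averaging over $S$ completes the proof.
\end{proof}

For example, $\rho=1$ ensures that every group entitled to $2\ell$ has a member with utility at least $\ell$, and $\rho=2$ gives the bound $\frac23\ell-2$.

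\section{Impossibility of Stronger Guarantees}\label{sec:impossible}

We now show that losses cannot be avoided. In our constructions, we describe an alternative by its set of supporters. We begin with the question of~\cite{CGP}.

\begin{theorem}\label{thm:small}
No online rule satisfies Weak EJR, even for $n=300$ and $\ell\le2$.
\end{theorem}

\begin{proof}
Suppose that some online rule does. In rounds $1$--$62$, offer every set of three or four voters. At most $248$ voters gain any utility, so we can fix a set $Z$ of $51$ voters with utility $0$. In rounds $63$--$100$, offer every triple, and every quadruple with at most one member in $Z$.

After round $100$, every triple has always agreed and is entitled to $1$. So at most two voters have utility $0$. If the rule chose $s$ triples in rounds $63$--$100$, then it reached at most $3s+(38-s)$ members of $Z$. This number is at least $49$, so $s\ge6$. The total utility is therefore at most $394$. As at least $298$ voters have positive utility, at most $96$ voters have utility $2$ or more.

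Take $204$ voters with utility at most $1$, and split them into $51$ quadruples, each with at most one member in $Z$. In rounds $101$--$150$, offer these quadruples and the set of all other voters. One quadruple is not chosen in these $50$ rounds. It has agreed in all $150$ rounds and is entitled to $4\cdot150/300=2$. None of its members has utility $2$, a contradiction.
\end{proof}

This example forces the rule to choose slightly smaller alternatives, and then turns the lost utility into a violation for a single group. Repeating the first step on many time scales shows that Theorem~\ref{thm:main} is optimal up to the constant factor in the loss.

\begin{theorem}\label{thm:lower}
If an online rule satisfies Weak EJR up to $g$, then $g(\ell)\ge2^{-14}\log_2\ell-3$ for all $\ell$.
\end{theorem}

For average utility, the instance does not need to react to the rule. Hence Theorem~\ref{thm:committee} is optimal in the same sense.

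\begin{theorem}\label{thm:lower-committee}
If a committee monotone rule has proportionality degree $\ell-g(\ell)$, then $g(\ell)\ge2^{-14}\log_2\ell-3$ for all $\ell$.
\end{theorem}

Finally, the linear term in Theorem~\ref{thm:nash} can be made as small as desired, but it cannot be removed.

\begin{theorem}\label{thm:lower-ejr}
No online rule satisfies EJR up to a function $g$ with $g(\ell)=o(\ell)$.
\end{theorem}

These three theorems are proved in Appendix~\ref{app}.

\section{Discussion and Future Work}

\paragraph{The Value of Foresight}
For groups that always agree, knowing the time horizon removes the loss entirely~\cite{CGP}, and not knowing it costs $\Theta(\log\ell)$ decisions. Protecting groups that agree only occasionally is harder, since no single online rule is asymptotically proportional for them.

\paragraph{Open Problems}
We have not settled whether exact EJR is compatible with committee monotonicity. Theorem~\ref{thm:committee} gives compatibility up to $O(\log\ell)$, and Theorem~\ref{thm:small} shows that the exact version cannot be obtained through the reduction from online rules in~\cite{CGP}. Theorem~\ref{thm:lower-committee} concerns average utility only. The constants in our logarithmic bounds are far apart, and it would be useful to know whether Lemma~\ref{lem:greedy} holds for a small $K$. We also do not know whether the term $1/\eps$ in Theorem~\ref{thm:nash} has the best possible order.

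\appendix
\section{Omitted Proofs}\label{app}

\subsection{Accumulating a Loss of Utility}

Theorems~\ref{thm:lower} and~\ref{thm:lower-committee} share their main step. Suppose that $g(\ell_0)<2^{-14}\log_2\ell_0-3$ for some $\ell_0$. Set
\[
\gamma=\lceil g(\ell_0)\rceil,\qquad h=2^{2^{11}(\gamma+2)},\qquad q=h^5,\qquad T_0=qh^2.
\]
Then $\ell_0\ge h^8$, so $g(\ell)\le\gamma$ for all $\ell\le h^8$.

Let $n$ be a multiple of $hq$. Consider sets $V_1,\dots,V_{T_0}\subseteq N$, each labelled \emph{small} or \emph{regular}. Small sets have exactly $(1-1/h)n/q$ members, and regular sets have at most $n/q$ members. Divide the sequence into $h^2$ consecutive \emph{phases} of $q$ sets. For a uniformly random voter, let $U_\tau$ be the number of sets in the first $\tau$ phases that contain her.

The next lemma says that if regular sets behave like random ones, then keeping almost all voters near their quota requires many small sets.

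\begin{lemma}\label{lem:loss}
Assume the following.
\begin{enumerate}
\item[(i)] For each $\tau\le h^2$, at most $n/q$ voters have $U_\tau<\tau-\tau/h-\gamma-1$.
\item[(ii)] In any $\lambda$ consecutive phases, the number $Y$ of regular sets containing the random voter satisfies $\E(\lambda-Y)^+\ge\E(\lambda-Y_0)^+-1$, where $Y_0\sim\mathrm{Bin}(\lambda q,1/q)$.
\end{enumerate}
Then $\E\,U_{h^2}\le h^2-\gamma-2$.
\end{lemma}

\begin{proof}
For $\lambda\ge2$, the variable $W=Y_0-\lambda$ has mean $0$, variance $\sigma^2=\lambda(1-1/q)\ge1$, and $\E W^4\le3\sigma^4+\sigma^2\le4\sigma^4$. H\"older's inequality gives $\E|W|\ge\sigma^3/(\E W^4)^{1/2}\ge\sigma/2$. Thus
\begin{equation}\label{eq:binomial}
\E(\lambda-Y_0)^+=\tfrac12\E|W|\ge\sqrt\lambda/5.
\end{equation}

Let $m$ be a power of two with $2^{\gamma+1}\le m\le h/2^{12}$. Then $m\ge\gamma+2$. For $\tau\le2hm$, assumption~(i) and $\E U_\tau\le\tau$ give
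\[
\E(U_\tau-\tau)^+\le\E(\tau-U_\tau)^+\le\tau/h+\gamma+1+\tau/q\le3m.
\]
Split the phases $hm+1,\dots,2hm$ into $h/(2^{12}m)$ intervals of $\lambda=(64m)^2$ phases each. Consider one of them, consisting of phases $\tau+1,\dots,\tau+\lambda$. Let $Y$ and $Z$ count its regular and its small sets that contain the random voter. Then
\[
\lambda-Y=(\tau+\lambda-U_{\tau+\lambda})+(U_\tau-\tau)+Z.
\]
Taking positive parts and using~(ii) and~\eqref{eq:binomial}, we obtain $\E Z\ge64m/5-1-6m\ge4m$. A small set contributes at most $1/q$ to $\E Z$, so the interval contains at least $4mq$ small sets. Hence the phases $hm+1,\dots,2hm$ contain at least $hq/2^{10}$ small sets.

These ranges of phases are disjoint for different $m$. There are $2^{11}(\gamma+2)-12-\gamma\ge2^{10}(\gamma+2)$ choices of $m$, so at least $hq(\gamma+2)$ sets are small. Each of them lowers the upper bound $h^2$ on $\E U_{h^2}$ by $1/(hq)$.
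\end{proof}

\subsection{Online Rules and Weak EJR}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that an online rule satisfies Weak EJR up to a function $g$ violating the bound, and take the parameters above. Let
\[
T_1=qh^4,\qquad\ell^*=h^4+h^2,\qquad p=\frac{\ell^*}{T_1}=\frac{1+h^{-2}}q,\qquad n=T_12^{T_0}.
\]
The instance has $T=T_0+T_1=q\ell^*$ rounds.

\emph{The first $T_0$ rounds.}
Before each round, partition the voters into \emph{cells} according to which of the earlier decisions they approve. Offer, as small alternatives, all sets of size $(1-1/h)n/q$. Offer, as regular alternatives, all sets $V$ such that $|V|\le n/q$ and $|V\cap X|\le p|X|$ for every cell $X$. Let $V_1,\dots,V_{T_0}$ be the decisions.

Each small set agrees in all these rounds. After $\tau$ phases, it must therefore have a member with utility at least $\lfloor\tau-\tau/h\rfloor-\gamma$. This gives assumption~(i) of Lemma~\ref{lem:loss}.

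Conditional on her membership in all earlier decisions, a random voter belongs to a regular decision with probability at most $p$. So $Y$ is stochastically dominated by a variable $Y_1\sim\mathrm{Bin}(\lambda q,p)$. We can couple $Y_1\ge Y_0$, and $\E(Y_1-Y_0)=\lambda h^{-2}\le1$. This gives assumption~(ii). Hence the average utility after $T_0$ rounds is at most $h^2-\gamma-2$.

\emph{The last $T_1$ rounds.}
Fix the cells as they are after round $T_0$. There are at most $2^{T_0}$ of them. The voters of a cell $X$ have a common utility $u_X$, and we let $s_X=\ell^*-\gamma-u_X$ be their shortfall. By the previous paragraph, $\sum_X|X|s_X\ge(h^4+2)n$.

In each cell with $s_X>0$, choose $m_X=\lfloor T_1/s_X\rfloor+1$ disjoint \emph{blocks} of $\lfloor|X|/m_X\rfloor$ voters each. Blocks may be empty. Since $s_X/T_1\le p$, we have
\begin{equation}\label{eq:blocks}
(1-p)\frac{s_X}{T_1}\le\frac1{m_X}<\frac{s_X}{T_1}\le p.
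\end{equation}
A \emph{transversal} is a union of one block from each of these cells. As $p(h^4+2)\le1$, every transversal has size at least
\[
(1-p)\frac{(h^4+2)n}{T_1}-2^{T_0}\ge\frac{(h^4+1)n}{T_1}-2^{T_0}=\frac nq.
\]
In each of the last $T_1$ rounds, offer all transversals, and the set of voters who lie in no block.

In each cell with non-empty blocks, some block approves at most $T_1/m_X<s_X$ of these decisions. Together, such blocks form a transversal whose members all end with utility below $\ell^*-\gamma$. Let $S$ consist of $n/q$ of these voters.

The group $S$ agrees in the last $T_1$ rounds. By~\eqref{eq:blocks}, it contains at most a $p$ fraction of every final cell. The same holds for every earlier cell, because earlier cells are unions of final ones. So $S$ was itself a regular alternative in each of the first $T_0$ rounds. Thus $S$ agrees in all rounds and is entitled to $T/q=\ell^*$. This contradicts $g(\ell^*)\le\gamma$.
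\end{proof}

\subsection{Committee Monotone Rules}

\begin{proof}[Proof of Theorem~\ref{thm:lower-committee}]
Suppose again that $g$ violates the bound, and take the parameters above. Let $J=qT_0^2$ and $N=\{1,\dots,q\}^J$. For $r\le J$, let $L_r$ be the set of voters whose $r$th coordinate is $1$. The candidates are $T_0$ copies of each $L_r$, labelled regular, and $T_0$ copies of each set of size $(1-1/h)n/q$, labelled small. By committee monotonicity, the committees of sizes up to $T_0$ are the prefixes of one sequence $V_1,\dots,V_{T_0}$.

For committee size $\tau q$, each small set is $\lfloor\tau-\tau/h\rfloor$-cohesive, which gives assumption~(i) of Lemma~\ref{lem:loss}. For~(ii), let $\chi_r$ indicate whether the random voter lies in $L_r$. These are independent Bernoulli variables with mean $1/q$. We have $Y=\sum_rk_r\chi_r$ for non-negative integers $k_r$ with sum at most $\lambda q$.

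For $k_r\ge1$, a sum of $k_r$ independent copies of $\chi_r$ is an average of copies of $k_r\chi_r$. By Jensen's inequality, replacing $k_r\chi_r$ with this sum does not increase $\E(\lambda-Y)^+$. Adding further Bernoulli terms does not increase it either. Thus $\E(\lambda-Y)^+\ge\E(\lambda-Y_0)^+$, and the lemma applies.

Let $\bar\chi=\frac qJ\sum_r\chi_r$. It has mean $1$ and variance at most $q/J=T_0^{-2}$. Since $0\le U_{h^2}\le T_0$,
\[
\frac1J\sum_{r=1}^J\E[U_{h^2}\mid\chi_r=1]=\E[U_{h^2}\bar\chi]\le\E U_{h^2}+T_0\,\E|\bar\chi-1|\le h^2-\gamma-1.
\]
So for committee size $T_0$, some $L_r$ has average utility below $h^2-\gamma$. But $L_r$ is $h^2$-cohesive, a contradiction.
\end{proof}

\subsection{Online Rules and EJR}

\begin{proof}[Proof of Theorem~\ref{thm:lower-ejr}]
Suppose that such a rule exists. Fix an integer $L$ with $g(L)<L$, and let $\theta=4^{-L}/10$. Put $s_0=1$ and choose even integers $s_1,\dots,s_{2L}$ such that
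\[
s_j\ge Ls_{j-1}/\theta^2\qquad\text{and}\qquad g(s_j/2)\le\theta s_j/2.
\]
Take an even $n\ge s_{2L}/\theta$. The instance has $2L$ stages of $n/2$ rounds each.

At the start of stage $j$, form as many disjoint blocks of size $s_j$ as possible from the voters whose utility lies in $[1,\theta s_j]$. Throughout the stage, offer each block, and offer each voter outside the blocks as a singleton. Let $\nu_j$ be the fraction of voters with utility $0$ after stage $j$, with $\nu_0=1$.

Before stage $j$, the total utility is at most $Lns_{j-1}\le\theta^2ns_j$. So at most $\theta n$ voters have utility above $\theta s_j$. Fewer than $s_j\le\theta n$ eligible voters are left over when the blocks are formed. Hence the blocks contain at least $(1-\nu_{j-1}-2\theta)n$ voters.

At the end of the stage, each block is entitled to $s_j/2$, so it has a member with utility at least $(1-\theta)s_j/2$. The block must therefore have been chosen at least $(1-3\theta)s_j/2$ times during the stage. Altogether, the blocks take up at least $(1-\nu_{j-1}-5\theta)n/2$ rounds. Each other round of the stage reaches only one voter. It follows that
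\[
\nu_j\ge\nu_{j-1}-\tfrac12(\nu_{j-1}+5\theta),\qquad\text{that is,}\qquad\nu_j+5\theta\ge\tfrac12(\nu_{j-1}+5\theta).
\]
Thus $\nu_{2L}\ge4^{-L}-5\theta>0$, and some voter ends with utility $0$. On her own she agrees in all $Ln$ rounds and is entitled to $L$. This contradicts $g(L)<L$.
\end{proof}

\end{document}
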